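\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{A short proof that R\o rdam's AH-algebra is purely infinite
and absorbs $\cO_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
We give a short proof of R\o rdam's theorem that a certain inductive limit
of the \Cs s $C_0([0,1),M_{2^n})$ is purely infinite and absorbs
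$\cO_\infty$. The maps $p \mapsto 2p$ and $p \mapsto 2p+1$ define two
matrices which act on this algebra as approximately central Cuntz
isometries. Pure infiniteness and the absence of traces can be read off
directly. The standard central sequence criterion then gives absorption of
$\cO_\infty$, and also of $\cO_2$.

As in R\o rdam's work, one recovers Ozawa's theorem on AF-embeddings of
cones.
\end{abstract}

\section{Introduction}

\noindent An AH-algebra is, in this paper, an inductive limit of finite
direct sums of \Cs s $C_0(X,M_k)$ with $X$ locally compact. These building
blocks have many traces, and one might expect some trace to survive in the
limit. R\o rdam showed in \cite[Theorem~3.2]{Ror} that the limit can be as
far from finite as possible. Adapting a construction of Mortensen,
\cite{Mor}, he defined an inductive limit $\A = \A_{[0,1]}$ of the algebras
$C_0([0,1),M_{2^n})$, and he proved that the AH-algebra
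$\cB = \A \otimes M_{2^\infty}$ is traceless, purely infinite, and
isomorphic to $\cB \otimes \cO_\infty$.

We use these terms as they are used in \cite{Ror}. An exact \Cs{} is
\emph{traceless} if zero is the only lower semi-continuous positive trace
defined on an algebraic ideal in it. A \Cs{} is \emph{purely infinite},
\cite{KR1}, if it has no characters and if, for each positive element $a$,
every positive element in the closed ideal generated by $a$ is a limit of
elements $x^*ax$.

R\o rdam's proof determines the ideals of $\A$, shows that $\A$ is stable,
and excludes traces by a calculation with measures. It then appeals to the
structure theory of Kirchberg and R\o rdam, \cite[Corollary~9.3]{KR2}, by
which a separable, stable, nuclear \Cs{} absorbs $\cO_\infty$ if it is
traceless and approximately divisible. That step also needs Haagerup's
theorem on quasi-traces. A separate argument shows that $\A \cong \cB$. The
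stronger statement $\A \cong \A \otimes \cO_2$ was obtained in
\cite[Section~6]{KR3} from Kirchberg's classification of non-simple \Cs s.
Later work, such as Gabe's AF-embedding theorem, \cite{Gab}, takes these
results as input. The recent preprint \cite{OAI} derives
$\cO_\infty$-absorption from pure infiniteness for all separable nuclear
\Cs s, but it too passes through the structure theory. We know of no
earlier proof that avoids this theory.

Our proof rests on one observation. Far out in the inductive system, a
function $f$ from an early stage becomes a diagonal matrix
$$\diag(f_0,\; f_1,\; f_2,f_2,\; f_3,f_3,f_3,f_3,\; \dots,\;
f_k,\dots,f_k)$$
of size $2^k$, in which $f_j$ is close to $f_{j+1}$ and $f_k$ is close to
zero. Number the positions from $0$. The maps $p \mapsto 2p$ and
$p \mapsto 2p+1$ carry the first half of the positions onto the even and the
odd positions, respectively, and they raise the subscript of an entry by at
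most one. The two corresponding partial isometries therefore almost commute
with $f$, and their range projections add up to $1$. They fail to be
isometries only on the second half of the positions, where $f$ is almost
zero.

Several ingredients are borrowed. The ordering of the diagonal entries is
taken from R\o rdam's proof that $\A \cong \cB$,
\cite[Proposition~5.2]{Ror}, where it yields an approximately central copy
of $M_2$. The doubling of the multiplicities also drives his trace
calculation. Shifting along a finely subdivided homotopy is an idea of
Voiculescu, \cite{Voi}, which is also used by Ozawa, \cite{Oza}. The maps
$p \mapsto 2p+i$ define a familiar representation of $\cO_2$, see
\cite{BJ}, and working with central sequences modulo the annihilator is due
to Kirchberg, \cite{Kir}. Our contribution is to notice that truncations of
that representation are approximately central for $\A$.

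The partial isometries are constructed in Section~2. In Section~3 we deduce
by hand that $\A$ is traceless and purely infinite. To get the tensor
product isomorphisms we quote one general result, the criterion that turns
central sequences into tensor factors (Theorem~\ref{thm:criterion}). A
version of this criterion is also the last step in the argument of
\cite{KR2}. The work in that paper goes into producing the central sequences,
and here they are written down. Section~4 contains the application to cones.

\section{Cuntz relations for the \Cs{} $\A$}

\noindent Fix any dense sequence $\{t_n\}_{n=1}^\infty$ in $[0,1)$, and
note that all its tails are dense as well. For $s,t \in [0,1]$ write
$\chi_s(t) = \max\{s,t\}$. Put
$$\widetilde{A}_n = C([0,1],M_{2^n}), \qquad
A_n = \{f \in \widetilde{A}_n \mid f(1)=0\} = C_0([0,1),M_{2^n}).$$
With $E_0 = \diag(1,0)$ and $E_1 = \diag(0,1)$, define unital embeddings
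\begin{equation} \label{eq:phi}
\varphi_n \colon \widetilde{A}_n \to \widetilde{A}_n \otimes M_2 =
\widetilde{A}_{n+1}, \qquad
\varphi_n(f) = f \otimes E_0 + (f \circ \chi_{t_n}) \otimes E_1.
\end{equation}
They map $A_n$ into $A_{n+1}$. R\o rdam's algebra is
$\A = \varinjlim (A_n,\varphi_n)$. It is separable and nuclear, and it is
an ideal in the unital \Cs{}
$\tA = \varinjlim (\widetilde{A}_n,\varphi_n)$. We regard all these
algebras as subalgebras of $\tA$.

\begin{proposition} \label{prop:key}
There are partial isometries $v_{0,n}, v_{1,n}$ in $\tA$, for $n \ge 1$,
such that
\begin{equation} \label{eq:sum}
v_{0,n}v_{0,n}^* + v_{1,n}v_{1,n}^* = 1
\end{equation}
for all $n$, and such that, as $n \to \infty$,
\begin{equation} \label{eq:central}
\|v_{i,n}a - av_{i,n}\| \to 0, \qquad
\|v_{i,n}^*v_{j,n}a - \delta_{ij}a\| \to 0
\end{equation}
for all $a \in \A$ and $i,j \in \{0,1\}$.
\end{proposition}

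\begin{proof}
Fix $n$. Choose $k \ge 1$ so large that $t_n, \dots, t_{n+k-1}$ cut $[0,1]$
into intervals of length at most $1/n$. List these points in increasing
order as $r_1 \le \dots \le r_k$, and put $r_0 = 0$ and $r_{k+1} = 1$. For
$f \in A_n$ put $f_j = f \circ \chi_{r_j}$, so that $f_0 = f$ and
$f_{k+1} = 0$.

Iterate \eqref{eq:phi}, using
$\chi_s \circ \chi_t = \chi_{\max\{s,t\}}$, and permute the $k$ new tensor
factors so that the $j$th one belongs to $r_j$. The image of $f$ in
$\widetilde{A}_{n+k} = \widetilde{A}_n \otimes M_2^{\otimes k}$ is then
$$\sum_{d_1,\dots,d_k \in \{0,1\}}
\big(f \circ \chi_{\max\{d_1r_1, \dots, d_kr_k\}}\big) \otimes
E_{d_1} \otimes \cdots \otimes E_{d_k}.$$
Label $(d_1,\dots,d_k)$ by the integer $p = \sum_j d_j2^{j-1}$, and let
$e_{p,p'}$ be the resulting matrix units in $M_2^{\otimes k} = M_{2^k}$.
The maximum above equals $r_{\ell(p)}$, where $\ell(p)$ is the number of
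binary digits of $p$ and $\ell(0)=0$. So the image of $f$ is
\begin{equation} \label{eq:diag}
\sum_{0 \le p < 2^k} f_{\ell(p)} \otimes e_{p,p}.
\end{equation}
Define elements of $\widetilde{A}_{n+k}$ by
$$v_{i,n} = \sum_{0 \le p < 2^{k-1}} 1 \otimes e_{2p+i,\,p}, \qquad
q_n = \sum_{0 \le p < 2^{k-1}} 1 \otimes e_{p,p}.$$
Then $v_{i,n}^*v_{j,n} = \delta_{ij}q_n$, and \eqref{eq:sum} holds because
each integer in $[0,2^k)$ is either even or odd. By \eqref{eq:diag},
$$v_{i,n}f - fv_{i,n} = \sum_{0 \le p < 2^{k-1}}
\big(f_{\ell(p)} - f_{\ell(2p+i)}\big) \otimes e_{2p+i,\,p}, \qquad
(1-q_n)f = \sum_{2^{k-1} \le p < 2^k} f_k \otimes e_{p,p}.$$
Each of these two matrices has at most one non-zero entry in every row and
column, so its norm is the largest norm of an entry.

Suppose that $f$ is $L$-Lipschitz. Then $\|f_j - f_{j+1}\| \le L/n$ for
$0 \le j \le k$, and in particular $\|f_k\| \le L/n$. As $\ell(2p+i)$ is
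either $\ell(p)$ or $\ell(p)+1$, we get
\begin{equation} \label{eq:estimate}
\|v_{i,n}f - fv_{i,n}\| \le L/n, \qquad \|(1-q_n)f\| \le L/n.
\end{equation}
The maps \eqref{eq:phi} take $L$-Lipschitz functions to $L$-Lipschitz
functions. An $L$-Lipschitz function $f \in A_m$ therefore satisfies
\eqref{eq:estimate} for all $n \ge m$. The Lipschitz functions in
$\bigcup_m A_m$ are dense in $\A$, and \eqref{eq:central} follows.
\end{proof}

\section{Pure infiniteness and tensorial absorption}

\noindent Combining the two limits in \eqref{eq:central} gives
\begin{equation} \label{eq:copies}
v_{i,n}^*\,a\,v_{j,n} \to \delta_{ij}a, \qquad a \in \A.
\end{equation}
Together with \eqref{eq:sum}, this is all that the next proof uses about
the elements $v_{i,n}$.

\begin{proposition} \label{prop:pi}
$\A$ is traceless and purely infinite.
\end{proposition}

\begin{proof}
Let $\tau$ be a lower semi-continuous positive trace on an algebraic ideal
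$\cI$ of $\A$. Take a positive $a \in \cI$ and $\ep > 0$, and put
$b = (a-\ep)_+$. The element $b^{1/4}$ is a multiple of $a$ in $C^*(a)$, so
$b^{1/2}v_{i,n} = b^{1/4}(b^{1/4}v_{i,n})$ lies in $\cI$. By
\eqref{eq:sum},
$$\tau(b) = \sum_{i=0}^1 \tau\big(b^{1/2}v_{i,n}v_{i,n}^*b^{1/2}\big)
= \tau(v_{0,n}^*bv_{0,n}) + \tau(v_{1,n}^*bv_{1,n}).$$
Lower semi-continuity and \eqref{eq:copies} give $\tau(b) \ge 2\tau(b)$.
Hence $\tau(b) = 0$, and letting $\ep \to 0$ we get $\tau(a) = 0$.

No $A_n$ has a character, so $\A$ has none. Let $a \in \A$ be positive, and
let $S$ be the closure of $\{x^*ax \mid x \in \A\}$. For $x,y \in \A$ it
follows from \eqref{eq:copies} that
$$(v_{0,n}x + v_{1,n}y)^*\,a\,(v_{0,n}x + v_{1,n}y) \to x^*ax + y^*ay.$$
Thus $S$ is closed under addition, and it contains all finite sums
$\sum_j x_j^*ax_j$. In any \Cs{} these sums are dense in the positive part
of the closed ideal generated by $a$. So $\A$ is purely infinite.
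\end{proof}

\noindent For a \Cs{} $A$ put $A_\infty = \ell^\infty(A)/c_0(A)$, and
identify $A$ with the constant sequences. The following standard criterion
is proved by Elliott's intertwining argument. We quote it from Toms and
Winter, \cite[Theorem~2.3]{TW}. They state it for every strongly
self-absorbing, $K_1$-injective \Cs{} $D$, and the three algebras below are
of this kind, see \cite[Examples~1.14]{TW}.

\begin{theorem}[\cite{TW}] \label{thm:criterion}
Let $A$ be a separable \Cs{}, and let $D$ be $\cO_2$, $\cO_\infty$, or
$M_{2^\infty}$. Then $A \cong A \otimes D$ if and only if there is a \sh{}
$\sigma \colon A \otimes D \to A_\infty$ with $\sigma(a \otimes 1) = a$ for
all $a \in A$.
\end{theorem}

\noindent We can now prove R\o rdam's theorem, together with the two later
refinements mentioned in the introduction.

\begin{theorem} \label{thm:main}
Let $\A$ be defined from any dense sequence in $[0,1)$, and put
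$\cB = \A \otimes M_{2^\infty}$. Then:
\begin{enumerate}
\item $\cB \cong \A$. In particular, $\cB$ is an inductive limit of the
  \Cs s $C_0([0,1),M_{2^n})$, and hence an AH-algebra.
\item $\cB$ is traceless and purely infinite, and
  $\cB \cong \cB \otimes \cO_\infty \cong \cB \otimes \cO_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be the commutant of $\A$ in $\tA_\infty$, and consider its closed
two-sided ideal $J = \{c \in C \mid c\A = 0\}$. By \eqref{eq:central} the
sequences $\{v_{i,n}\}_{n=1}^\infty$ define elements $v_0,v_1$ in $C$ with
$1 - v_i^*v_i \in J$. Their images in $C/J$ are isometries, whose range
projections add up to $1$ by \eqref{eq:sum}. The universal property of
$\cO_2$ gives a unital \sh{} $\rho \colon \cO_2 \to C/J$.

For $a \in \A$ and $d \in \cO_2$ put
$$\sigma(a \otimes d) = ac, \qquad \text{where } c \in C \text{ satisfies }
c + J = \rho(d).$$
The product $ac$ does not depend on the choice of $c$, and it lies in the
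ideal $\A_\infty$ of $\tA_\infty$. Since $C$ commutes with $\A$, this
defines a \sh{} on the algebraic tensor product. Since $\A$ is nuclear, it
extends to $\sigma \colon \A \otimes \cO_2 \to \A_\infty$. Clearly
$\sigma(a \otimes 1) = a$.

Let $s_0,s_1$ be the generators of $\cO_2$. The isometries $s_0^js_1$, for
$j \ge 0$, generate a unital copy of $\cO_\infty$. The products
$s_\mu s_\nu^*$, with $\mu$ and $\nu$ words of equal length, generate a
unital copy of $M_{2^\infty}$. Applying Theorem~\ref{thm:criterion} to
$\sigma$ and to its restrictions, we obtain
$$\A \cong \A \otimes \cO_2, \qquad \A \cong \A \otimes \cO_\infty, \qquad
\A \cong \A \otimes M_{2^\infty} = \cB.$$
With Proposition~\ref{prop:pi} this proves (i) and (ii).
\end{proof}

\section{Embedding cones into an AF-algebra}

\noindent For completeness we derive the theorem of Ozawa, \cite{Oza}, from
Theorem~\ref{thm:main}. The deduction is R\o rdam's,
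\cite[Sections~4 and~6]{Ror}. It uses Kirchberg's theorem that every
separable exact \Cs{} embeds into $\cO_2$, see \cite{KP}.

\begin{theorem}[Ozawa, R\o rdam]
There is an AF-algebra which contains a copy of $C_0([0,1),B)$ for every
separable exact \Cs{} $B$.
\end{theorem}

\begin{proof}
By Kirchberg's theorem and Theorem~\ref{thm:main},
$$C_0([0,1)) \otimes B \; \hookrightarrow \; A_1 \otimes \cO_2 \;
\subseteq \; \A \otimes \cO_2 \; \cong \; \A.$$
It remains to embed $\A$ into an AF-algebra. Let $\Omega \subset [0,1]$ be
the Cantor set, and let $\lambda \colon \Omega \to [0,1]$ be the Cantor
function, which is continuous, increasing, and onto, with $\lambda(1) = 1$.
Choose $c_n \in \Omega$ with $\lambda(c_n) = t_n$. Let $\A_\Omega$ be the
inductive limit of the AF-algebras $C_0(\Omega \setminus \{1\},M_{2^n})$,
with connecting maps given by \eqref{eq:phi} with $c_n$ in place of $t_n$.
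Then $\A_\Omega$ is an AF-algebra. As
$\lambda \circ \chi_{c_n} = \chi_{t_n} \circ \lambda$ on $\Omega$, the
injective \sh s $f \mapsto f \circ \lambda$ intertwine the two inductive
systems. They induce an embedding of $\A$ into $\A_\Omega$.
\end{proof}

\end{document}
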